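\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace,tikz}

\renewcommand{\P}{\ensuremath{\mathsf{P}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\MAXC}{\ensuremath{\mathsf{MAXCONNECTIVITY}}\xspace}
\newcommand{\THREESAT}{\ensuremath{\mathsf{3SAT}}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Tight Approximation Bounds for Scheduling Maintenance Jobs in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Each edge of a network has to be closed for maintenance within a time window, and two given nodes should be connected for as long as possible. For non-preemptive jobs, Abed et al.\ proved that this problem is NP-hard to approximate within $c\sqrt[3]{|E|}$ for some $c>0$. They also gave an $(\ell+1)$-approximation, where $\ell\le|E|$ counts the distinct latest start times, and asked whether their hardness extends to series-parallel graphs.

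We show that the problem is NP-hard to approximate within $|E|^{1-\epsilon}$, even on series-parallel graphs. On general graphs, we give an $O(|V|\log\log|V|/\log|V|)$-approximation, and we rule out ratio $o(|E|/\log|E|)$ under the Exponential Time Hypothesis. For every fixed $\ell$, the best possible ratio is exactly $\max\{\ell,2\}$, unless $\P=\NP$.

If jobs may be preempted at integral times, we obtain ratio $O(\sqrt{|E|})$ and show that the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

A railway track or a communication link is out of service while it is being repaired. The operator usually has some freedom in timing each repair, and the combination of these decisions determines how long the network can be used. Abed et al.~\cite{Abed} isolated the most basic form of this planning task, in which the only service required is a path between two given nodes.

They showed that the task is easy if work can be interrupted at will. If it cannot, their bounds place the best approximation ratio somewhere between the cube root of the size of the network and the size itself. Their hard instances are also far from series-parallel, whereas the coal transport network that motivated this line of research is series-parallel. In this paper we determine the correct exponent and show that it is already attained on such networks.

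\medskip
\noindent\textbf{Problem Definition.}
An instance of \MAXC consists of a connected simple undirected graph $G=(V,E)$, two terminals $s^+,s^-\in V$, and one job for each edge $e$. The job has a processing time $p_e$ and a window $[r_e,d_e]$. These numbers are non-negative integers with $r_e+p_e\le d_e$. An edge is unavailable while its job is processed. The network is \emph{connected} at time $t$ if the available edges contain an $(s^+,s^-)$-path. The \emph{value} of a schedule is the total time in $[0,T]$ at which the network is connected, where $T:=\max_e d_e$. We seek a schedule of maximum value $\OPT$. Approximation algorithms are required to run in polynomial time.

We write
\[
 \lambda_e:=d_e-p_e \qquad\text{and}\qquad \phi_e:=r_e+p_e
\]
for the \emph{latest start time} and the \emph{earliest completion time}, and we let $\ell:=|\{\lambda_e: e\in E\}|$. A job with $p_e=d_e-r_e$ is \emph{tight on} $[r_e,d_e]$.

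A \emph{non-preemptive} schedule chooses a real start time $\sigma_e\in[r_e,\lambda_e]$ for each edge. The edge is \emph{free on} $[a,b]$ if $\sigma_e\ge b$ or $\sigma_e+p_e\le a$, and it is available at $t$ if it is free on $[t,t]$. (The treatment of endpoints does not affect the value.) A \emph{preemptive} schedule may split a job over finitely many intervals in its window. Under \emph{integral preemption}, these intervals must have integral endpoints.

A \emph{triangle chain} is a series composition of single edges and triangles. Each triangle is entered and left at the two ends of one of its edges, called its \emph{base}. Triangle chains are series-parallel and outerplanar, and their maximum degree is at most four.

\medskip
\noindent\textbf{Our Results.}
For \emph{non-preemptive} jobs, we show that there is no $|E|^{1-\epsilon}$-approximation for any $\epsilon>0$, even on triangle chains, unless $\P=\NP$ (Theorem~\ref{thm:sp}). This raises the exponent $1/3$ of~\cite{Abed} to its optimal value and answers the question on series-parallel graphs posed there.

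On general graphs we obtain finer bounds. The Exponential Time Hypothesis (ETH) excludes every ratio in $o(|E|/\log|E|)$ (Theorem~\ref{thm:lower}), while ratio $O(|V|\log\log|V|/\log|V|)$ can be achieved (Theorem~\ref{thm:sublinear}). Since $|V|\le|E|+1$, this determines the best ratio up to a doubly logarithmic factor, both as a function of $|E|$ and as a function of $|V|$. As a function of $\ell$ we determine it exactly. There is a $\max\{\ell,2\}$-approximation (Theorem~\ref{thm:ell}), and for every fixed $\ell$ any smaller ratio is \NP-hard to achieve (Theorem~\ref{thm:lower}).

For \emph{integral preemption}, we raise the lower bound from $2-\epsilon$ to $|E|^{1/2-\epsilon}$, again on triangle chains. Standard rounding yields an $O(\sqrt{|E|})$-approximation on all graphs (Theorem~\ref{thm:integral}).

\medskip
\noindent\textbf{Related Work.}
To our knowledge, the best previous bounds are those of Abed et al.~\cite{Abed}. They solve the preemptive problem in polynomial time and exclude ratio $2-\epsilon$ under integral preemption. For non-preemptive jobs, they give the $(\ell+1)$-approximation and prove strong \NP-hardness on disjoint $(s^+,s^-)$-paths. Their lower bound of $c\sqrt[3]{|E|}$ spends one \THREESAT gadget on every pair of time slots. We keep their idea of a job that must block one of two times. The gain comes from letting one gadget act on a whole interval of slots, so that an almost linear number of gadgets suffices.

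Boland et al.~\cite{BKK,BKWZ} schedule arc outages so as to maximize the total flow in a capacitated network. Theorem~\ref{thm:sp} applies to their problem as well. On a path, and hence on a tree, \MAXC amounts to minimizing busy time with unbounded capacity, which can be done in polynomial time~\cite{Khandekar}. Thus the problem is solvable exactly for treewidth one and has no $|E|^{1-\epsilon}$-approximation for treewidth two.

Several of our tools are known from other settings. Amplifying the independence number by lexicographic powers is classical~\cite{GJ}; see~\cite{BBDW} for a recent use on a structured graph class. The two-path problem in Lemma~\ref{lem:gadget} was shown to be \NP-complete in~\cite{Survivable}, by way of paths with forbidden pairs~\cite{GMO}. We include a proof along the same route because we need linear size. Saving a logarithmic factor by solving small parts exhaustively is a familiar device for independent sets~\cite{Halldorsson}. Shrinking a graph to the part that changes during a short period is used in offline algorithms for dynamic spanning trees~\cite{Eppstein}.

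\section{Non-Preemptive Scheduling on Series-Parallel Graphs}

We reduce from the maximum independent set problem. Zuckerman~\cite{Zuckerman}, derandomizing a result of H{\aa}stad~\cite{Hastad}, proved that for every $\delta>0$ it is \NP-hard to approximate this problem within $n^{1-\delta}$ on graphs with $n$ nodes.

A single triangle can forbid connectivity in both of two given time intervals, however long they are. We use this to encode the $h$-th lexicographic power of a graph, which has $n^h$ nodes and may have about $n^{2h}$ edges, with only $O(n^{h+1})$ triangles.

\begin{theorem}\label{thm:sp}
Let $\epsilon>0$. Unless $\P=\NP$, non-preemptive \MAXC has no $|E|^{1-\epsilon}$-approximation algorithm, even on triangle chains with all numbers encoded in unary.
\end{theorem}

\begin{proof}
Assume $\epsilon<1$ and let $h:=\lceil 2/\epsilon\rceil$. Let $H$ be a graph on the nodes $0,\dots,n-1$, where $n\ge2$, and let $\alpha$ be its independence number. Put $N:=n^h$.

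\paragraph{The instance.}
We divide $[N,2N]$ into $N$ unit \emph{slots} and label them, in lexicographic order, with the words of length $h$ over $\{0,\dots,n-1\}$. The slots whose labels have a given prefix $u$ form an interval $I_u$.

The chain begins with two single edges whose jobs are tight on $[0,N]$ and on $[2N,3N]$. It then has one triangle for each word $u$ of length less than $h$ and each edge $\{i,j\}$ of $H$ with $i<j$. Write $I_{ui}=[a,b]$ and $I_{uj}=[a',b']$, so that $N\le a<b\le a'<b'\le2N$. The base $e$ of the triangle gets the job
\[
 p_e=N,\qquad [r_e,d_e]=[a'-N,\;b+N].
\]
Thus $\lambda_e=b$ and $\phi_e=a'$. The other two edges get jobs that are tight on $I_{ui}$ and on $I_{uj}$; see Figure~\ref{fig:triangle}. There are at most $\binom n2\frac{n^h-1}{n-1}$ triangles. Hence $|E|\le2n^{h+1}\le n^{h+2}$ and $T=3n^h$, and the construction takes polynomial time.

\begin{figure}[tb]
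\centering
\begin{tikzpicture}[dot/.style={draw,circle,inner sep=2.5pt}]
 \node[dot] (x) at (0,0) {};
 \node[dot] (y) at (5,0) {};
 \node[dot] (z) at (2.5,1.2) {};
 \draw[very thick] (x) -- node[below] {$p_e=N,\ \lambda_e=b,\ \phi_e=a'$} (y);
 \draw (x) -- node[sloped,above] {tight on $[a,b]$} (z);
 \draw (z) -- node[sloped,above] {tight on $[a',b']$} (y);
 \draw[dashed] (-1,0) -- (x);
 \draw[dashed] (y) -- (6,0);
\end{tikzpicture}
\caption{This triangle can be crossed during $(a,b)$ or during $(a',b')$, but not during both. At all other times it can be crossed along the upper edges.}\label{fig:triangle}
\end{figure}

\paragraph{From independent sets to schedules.}
Let $A$ be an independent set of size $\alpha$. In the triangle for $(u,i,j)$, start the job of the base at $b$ if $i\in A$, and at $a'-N$ otherwise. In the first case the base is free on $I_{ui}$, and no slot of $I_{uj}$ has a label in $A^h$, because $j\notin A$. In the second case the base is free on $I_{uj}$, and no slot of $I_{ui}$ has a label in $A^h$. Outside $I_{ui}\cup I_{uj}$ the other two edges are available. So the network is connected in every slot with a label in $A^h$, and $\OPT\ge\alpha^h$.

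\paragraph{From schedules to independent sets.}
Consider a schedule of value $v$. Let $W$ be the set of labels of those slots in whose interior the network is connected at some time. Then $|W|\ge v$. For a word $u$ of length less than $h$, let $A_u$ be the set of letters $i$ such that $ui$ is a prefix of a word in $W$.

We claim that $A_u$ is independent. Suppose that it contains adjacent nodes $i<j$. Then the network is connected at some $t\in(a,b)$ and some $t'\in(a',b')$, and at both times the base $e$ of the triangle for $(u,i,j)$ must be available. As $t<\phi_e$, its job is not complete at $t$, so $\sigma_e\ge t>N$. As $t'>\lambda_e$, its job starts before $t'$, so $\sigma_e+N\le t'<2N$. These inequalities contradict each other.

Since $|W|\le(\max_u|A_u|)^h$, we find an independent set of size at least $v^{1/h}$ in polynomial time. An $|E|^{1-\epsilon}$-approximate schedule therefore yields an independent set whose size is within a factor
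\[
 |E|^{(1-\epsilon)/h}\le n^{(1+2/h)(1-\epsilon)}\le n^{1-\epsilon^2}
\]
of $\alpha$. By Zuckerman's theorem, this implies $\P=\NP$. \qed
\end{proof}

If we orient the chain from $s^+$ to $s^-$ and give all arcs capacity one, then the maximum flow is one when the network is connected and zero otherwise. So the same lower bound holds for the flow problem without storage of~\cite{BKK,BKWZ}, on series-parallel networks with unit capacities.

\section{Non-Preemptive Scheduling on General Graphs}

We first prove two sharper lower bounds and then give the corresponding algorithms. By the sparsification lemma~\cite{IPZ}, ETH is equivalent to the following statement: for some $\delta_0>0$, \THREESAT with $n$ clauses cannot be decided in time $O(2^{\delta_0 n})$. Both lower bounds are built from one gadget.

\begin{lemma}\label{lem:gadget}
Given a \THREESAT formula with $n$ clauses, one can construct in polynomial time a connected simple graph $\Gamma$ with two terminals and $O(n)$ edges, each red or black, with the following property. The formula is satisfiable if and only if the terminals are joined by two edge-disjoint paths, one of which is entirely red.
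\end{lemma}

\begin{proof}
Replace the occurrences of each variable by separate copies, tied together by a cycle of implications. This gives an equisatisfiable formula with $m=O(n)$ clauses in which every variable occurs at most three times. A \emph{conflict} is a pair of occurrences of complementary literals. There are $O(n)$ conflicts.

Take nodes $v_0,\dots,v_m$, of which $v_0$ and $v_m$ are the terminals. For each occurrence of a literal in clause $j$, add a new path from $v_{j-1}$ to $v_j$, called its \emph{track}. If the occurrence lies in $q$ conflicts, the track has $2q+2$ edges. Those in positions $2,4,\dots,2q$ are red and are assigned to the $q$ conflicts, one to each. The others are black.

Each conflict $\kappa$ now owns two red edges, and all red edges are pairwise node-disjoint. Add new nodes $a_\kappa$ and $b_\kappa$. Using red edges, join $a_\kappa$ to one end of each of the two edges of $\kappa$, and join $b_\kappa$ to their other ends. This creates a red $6$-cycle with two \emph{sides} from $a_\kappa$ to $b_\kappa$. Finally, order the conflicts and add red \emph{links} from $v_0$ to the first $a$-node, from each $b$-node to the next $a$-node, and from the last $b$-node to $v_m$. (If there is no conflict, add the single link $\{v_0,v_m\}$.) The red $(v_0,v_m)$-paths are exactly those that consist of all links and one side of each of these cycles.

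Given a satisfying assignment, choose a true literal in each clause and let $P$ follow the chosen tracks. Then $P$ uses at most one edge of each conflict, so some red path $Q$ is edge-disjoint from $P$.

Conversely, let $P$ and $Q$ be edge-disjoint $(v_0,v_m)$-paths with $Q$ red. Each node $a_\kappa$ or $b_\kappa$ has degree three, and $Q$ uses two of its edges. So $P$ visits none of these nodes and consists of one complete track for each clause. As $Q$ uses an edge of every conflict, no two of these tracks belong to complementary literals. Setting their literals to true satisfies the formula. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
The following holds for non-preemptive \MAXC.
\begin{enumerate}
\item[(a)] Fix $\ell\ge1$ and $\epsilon>0$. Unless $\P=\NP$, there is no $(\max\{\ell,2\}-\epsilon)$-approximation algorithm for instances with at most $\ell$ distinct latest start times.
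\item[(b)] Unless ETH fails, there is no approximation algorithm with ratio $o(|E|/\log|E|)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a formula with $n$ clauses and an integer $N\ge2$, we build an instance with $\OPT\ge N$ if the formula is satisfiable and $\OPT\le1$ otherwise.

\paragraph{The instance.}
Let $T:=2N-2$. For each integer $t$ with $N-1\le t\le T-1$, take a copy $\Gamma_t$ of the graph from Lemma~\ref{lem:gadget}. All jobs in $\Gamma_t$ have processing time $T-t$ and deadline $T$. Black edges have release date $t$, so their jobs are tight on $[t,T]$. Red edges have release date $2t-T\ge0$, so they satisfy $\lambda_e=\phi_e=t$. Compose the $N-1$ copies in series. If $N\ge3$, append one more edge, with a job that is tight on $[0,N-2]$.

The instance has at least $N$ and at most $O(Nn)$ edges. It has one latest start time if $N=2$, and $N$ distinct latest start times if $N\ge3$.

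\paragraph{Satisfiable formulas.}
In each $\Gamma_t$ choose edge-disjoint paths $P$ and $Q$ between the terminals, with $Q$ red. Start the jobs on $Q$ at their release date and all other jobs at $t$. Then $P$ is free on $[0,t]$ and $Q$ is free on $[t,T]$. The network is connected throughout $[N-2,T]$, which has length $N$.

\paragraph{Unsatisfiable formulas.}
Fix a schedule, and let $U\subseteq(N-2,T)$ be the set of non-integral times at which the network is connected. If $U\subseteq(T-1,T)$, the value is at most one. Otherwise, let $t$ be the smallest integer such that $U$ meets $(t-1,t)$. Then $N-1\le t\le T-1$.

Let $u,u'\in U$ with $u<t<u'$, and take paths through $\Gamma_t$ that are available at these two times. The second path is red, because no black edge of $\Gamma_t$ is available at $u'$. By Lemma~\ref{lem:gadget}, the paths share a red edge $e$. From $u<\phi_e$ we get $\sigma_e\ge u$, and from $u'>\lambda_e$ we get $\sigma_e+p_e\le u'$. Hence $u'\ge T-(t-u)$. With $u^*:=\sup\,(U\cap(t-1,t))$, it follows that
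\[
 U\subseteq[t-1,\,u^*]\cup[T-(t-u^*),\,T].
\]
The lengths of these two intervals sum to one, so the value is at most one.

\paragraph{Choice of $N$.}
An algorithm with ratio less than $N$ returns a schedule of value greater than one exactly if the formula is satisfiable. Taking $N=\max\{\ell,2\}$ proves~(a).

For (b), suppose that some algorithm has ratio $o(|E|/\log|E|)$. Fix $\delta>0$ and take $N=2^{\lceil\delta n\rceil}$. Then $|E|/\log_2|E|=O(N/\delta)$, so the ratio is less than $N$ for all sufficiently large $n$. We thus decide \THREESAT in time $O((2^{\delta n}n)^\gamma)$, where $\gamma$ does not depend on $\delta$. For $\delta<\delta_0/\gamma$ this contradicts ETH. \qed
\end{proof}

To match part~(a), we add one schedule to the $\ell+1$ candidates used by Abed et al.~\cite[Theorem~6]{Abed}. The first paragraph of the next proof is their argument.

\begin{theorem}\label{thm:ell}
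Non-preemptive \MAXC has a $\max\{\ell,2\}$-approximation algorithm.
\end{theorem}

\begin{proof}
Let $t_1<\dots<t_\ell$ be the latest start times, and put $t_0:=0$ and $t_{\ell+1}:=T$. For $0\le i\le\ell$, let $S_i$ start the job of $e$ at $\lambda_e$ if $\lambda_e\ge t_{i+1}$, and at $r_e$ otherwise. At a time $t\in(t_i,t_{i+1})$, the edges available in $S_i$ are those with $\lambda_e\ge t_{i+1}$ or $\phi_e\le t$. No schedule makes any other edge available at $t$. Hence $\OPT\le c_0+\dots+c_\ell$, where $c_i$ is the time for which $S_i$ is connected within $[t_i,t_{i+1}]$.

If $\ell=1$ or some $c_i$ is zero, the best $S_i$ achieves the claimed ratio. So let $\ell\ge2$ and let all $c_i$ be positive. In $S_i$ the set of available edges only grows during $(t_i,t_{i+1})$. Thus there is an $(s^+,s^-)$-path $P_i$ whose edges all satisfy
\begin{equation}\label{eq:path}
 \lambda_e\ge t_{i+1}\qquad\text{or}\qquad\phi_e\le t_{i+1}-c_i .
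\end{equation}
On $P_\ell$ the second alternative always holds, because $t_\ell<T$.

Let $\mu$ be the sum of the two smallest of the three numbers $c_0,c_1,c_\ell$. We construct a schedule of value at least $\mu$. First observe that every edge $e$ of $P_1$ has $p_e\le T-\mu$. Indeed, the two alternatives in~\eqref{eq:path} give, respectively,
\[
 p_e\le T-t_2\le T-c_0-c_1
 \qquad\text{and}\qquad
 p_e\le t_2-c_1\le T-c_\ell-c_1 .
\]
Write $\mu=a+b$ with $0\le a\le c_0$ and $0\le b\le c_\ell$. Start each job on $P_1$ at $\max\{r_e,a\}$, which is feasible because $a\le t_1\le\lambda_e$. Start all other jobs at their release dates. Then $P_1$ is free on $[0,a]$. Every job on $P_\ell$ is complete by time $\max\{\phi_e,\,a+T-\mu\}\le T-b$, so $P_\ell$ is free on $[T-b,T]$. Since $a+b\le T$, the value is at least $\mu$.

Let $\ALG$ be the largest value among this schedule and $S_0,\dots,S_\ell$. Then $c_0+c_1+c_\ell=\mu+\max\{c_0,c_1,c_\ell\}\le2\,\ALG$. Each of the other $\ell-2$ numbers $c_i$ is at most $\ALG$. Hence $\OPT\le\ell\cdot\ALG$. \qed
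\end{proof}

The parameter $\ell$ can be as large as $|E|$, and so quadratic in $|V|$. The ratio of our second algorithm is sublinear in $|V|$.

\begin{theorem}\label{thm:sublinear}
Non-preemptive \MAXC has an approximation algorithm with ratio $O(|V|\log\log|V|/\log|V|)$.
\end{theorem}

The algorithm cuts the time horizon into blocks in which only few nodes matter, and it treats each block by enumeration. This takes two lemmas, in both of which parallel edges are allowed.

Suppose that every edge $e$ carries a pair of numbers $(x_e,y_e)$. We say that $e$ \emph{avoids} $[a,b]$ if $x_e\ge b$ or $y_e\le a$. For the pairs $(\sigma_e,\sigma_e+p_e)$ of a schedule, this means that $e$ is free on $[a,b]$. For the pairs $(\lambda_e,\phi_e)$, it means that $e$ can be scheduled to be free on $[a,b]$.

\begin{lemma}\label{lem:events}
Given a graph with $\nu$ nodes and pairs $(x_e,y_e)$, one can compute in polynomial time a list of fewer than $2\nu$ \emph{events}, each consisting of an edge $e$ and one of the times $x_e,y_e$, with the following property. Whenever $a<t<b$ and an edge avoids $[t,t]$, its ends are joined by a path of event edges, each of which avoids $[a,b]$ or has an event in $(a,b)$.
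\end{lemma}

\begin{proof}
Let $F$ be a maximum spanning forest for the weights $x$, and let $F'$ be a minimum spanning forest for the weights $y$. The events are $(f,x_f)$ for $f\in F$ and $(f,y_f)$ for $f\in F'$. If $x_e\ge t$, then every edge $f$ on the path in $F$ between the ends of $e$ has $x_f\ge x_e>a$. So $x_f\ge b$ or $x_f\in(a,b)$. If $y_e\le t$, the symmetric argument applies to $F'$. \qed
\end{proof}

For an interval $B\subseteq[0,T]$, let $\OPT_B$ be the maximum, over all schedules, of the connected time within $B$.

\begin{lemma}\label{lem:small}
On a graph with $\nu$ nodes, a schedule with connected time at least $\OPT_B/2$ within $B$ can be computed in time $\nu^{O(\nu)}$ times a polynomial in the input size.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:events} to the pairs $(\lambda_e,\phi_e)$, and cut $B$ at the event times into at most $2\nu$ \emph{cells}. Call a cell \emph{live} if all edges of some $(s^+,s^-)$-path avoid it. Some schedule is connected throughout a live cell, so its length is at most $\OPT_B$. By Lemma~\ref{lem:events}, no schedule is connected at an interior time of any other cell. Divide each live cell into $4\nu$ \emph{pieces} of equal length. Let $Z$ consist of $0$, $T$ and the endpoints of all pieces, so that $|Z|=O(\nu^2)$.

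A \emph{request} consists of two nodes and two times $z,z'\in Z$. An edge \emph{serves} the request if it joins these nodes and its job can be scheduled inside $[z,z']$. There are $O(\nu^6)$ requests, and we enumerate all $\nu^{O(\nu)}$ lists of fewer than $2\nu$ requests. For each list we decide by bipartite matching whether its entries can be served by distinct edges. If so, we schedule these edges as requested and all other jobs at their release dates. We return the schedule with the largest connected time within $B$.

For the analysis, let $\sigma$ attain $\OPT_B$, and apply Lemma~\ref{lem:events} to the pairs $(\sigma_e,\sigma_e+p_e)$. Each event edge $e$ defines a request, consisting of its two ends, the largest $z\in Z$ with $z\le\sigma_e$, and the smallest $z'\in Z$ with $z'\ge\sigma_e+p_e$. These requests are served by the distinct edges that define them. So the algorithm builds a schedule $S$ for this list, possibly using other edges. If an event edge is free on a piece under $\sigma$, then the edge serving its request has the same ends and is free on that piece under $S$.

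Consider a piece whose interior contains a time at which $\sigma$ is connected, but no event of $\sigma$. By Lemma~\ref{lem:events}, some $(s^+,s^-)$-path of event edges is free on this piece under $\sigma$. Hence $S$ is connected on the whole piece. Fewer than $2\nu$ pieces have an event of $\sigma$ in their interior, and each has length at most $\OPT_B/(4\nu)$. So $S$ loses at most $\OPT_B/2$ compared with $\sigma$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sublinear}]
Let $k\ge1$ be an integer. Apply Lemma~\ref{lem:events} to $G$ and the pairs $(\lambda_e,\phi_e)$. Sort the events by time and cut $[0,T]$ at the time of every $k$-th event. This gives at most $2|V|/k+1$ \emph{blocks}, each with at most $k-1$ events in its interior.

Consider a block $B=[a,b]$ with $a<b$. Schedule every edge that avoids $B$ so that it is free on $B$, and contract it. If this merges the terminals, the network is connected throughout $B$. Otherwise, delete all loops and all edges that avoid no $[t,t]$ with $t\in(a,b)$; the latter are never available in $(a,b)$. Then delete all isolated nodes other than the terminals. None of these steps changes $\OPT_B$.

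By Lemma~\ref{lem:events}, the two distinct ends of any remaining edge are joined, in the contracted graph, by edges with an event in $(a,b)$. So every remaining node is a terminal or an end of one of at most $k-1$ edges, and at most $2k$ nodes remain. Lemma~\ref{lem:small} now yields a schedule of value at least $\OPT_B/2$, in time $k^{O(k)}$ times a polynomial.

We return the best schedule over all blocks. Since $\OPT\le\sum_B\OPT_B$, the ratio is at most $4|V|/k+2$. For $k=\Theta(\log|V|/\log\log|V|)$ the running time is polynomial. \qed
\end{proof}

\section{Scheduling with Integral Preemption}

Under integral preemption, a job only limits the number of unit slots of its window in which the edge can be used. This makes \MAXC a packing problem, to which the rounding method of Raghavan~\cite{Raghavan} and Srinivasan~\cite{Srinivasan} applies. We include the short calculation.

\begin{theorem}\label{thm:integral}
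\MAXC with integral preemption has an $O(\sqrt{|E|})$-approximation algorithm. Unless $\P=\NP$, it has no $|E|^{1/2-\epsilon}$-approximation algorithm for any $\epsilon>0$, even on triangle chains.
\end{theorem}

\begin{proof}
For the lower bound, assume $\epsilon<1/2$ and let $H$ be a graph on the nodes $0,\dots,n-1$. Node $i$ is represented by the slot $[i,i+1]$. The chain begins with an edge with processing time $0$ and window $[0,n]$. For each edge $\{i,j\}$ of $H$ with $i<j$, add a triangle whose base has window $[i,j+1]$ and processing time $j-i$. The jobs on its other two edges are tight on the slots of $i$ and $j$.

The base is available in exactly one slot of its window, which we may choose freely. Hence the network can be connected in a given set of slots if and only if the corresponding nodes are independent in $H$. As $|E|\le2n^2$, we have $|E|^{1/2-\epsilon}\le n^{1-\epsilon}$ for large $n$. The lower bound follows from Zuckerman's theorem.

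\paragraph{A packing program.}
For the algorithm, compute an optimal schedule with arbitrary preemption. This takes polynomial time~\cite[Theorem~1]{Abed}. Let $\zeta\ge\OPT$ be its value, which we may assume to be positive. The release dates and deadlines cut $[0,T]$ into at most $2|E|$ intervals $I$. Subdivide them further wherever the schedule changes. For each connected part $j$, let $z_j>0$ be its length, $I_j$ the interval containing it, and $P_j$ an available $(s^+,s^-)$-path. Then $\sum_jz_j=\zeta$, and
\begin{equation}\label{eq:packing}
 \sum_{j:\,I_j=I}z_j\le|I|\quad\forall\,I,\qquad
 \sum_{j:\,e\in P_j,\ I_j\subseteq[r_e,d_e]}z_j\le d_e-r_e-p_e\quad\forall\,e\in E .
\end{equation}
These are $M\le3|E|$ constraints with integral right-hand sides. Any non-negative integral solution $y$ of~\eqref{eq:packing} gives a schedule with integral preemption and value at least $\sum_jy_j$. To obtain it, reserve for each $P_j$ its own $y_j$ consecutive unit slots of $I_j$. Each job then has at least $p_e$ slots in its window in which its edge is not needed.

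\paragraph{Rounding.}
If $\sum_j\lfloor z_j\rfloor\ge\zeta/2$, we round down. Otherwise, let $\theta:=1/(3\lceil\sqrt M\rceil)$ and select each $j$ independently with probability $\theta(z_j-\lfloor z_j\rfloor)$. In expectation, at least $\theta\zeta/2$ indices are selected. Let $X$ be the number of selected indices in a constraint with right-hand side $u$. If $u=0$, then $X=0$. If $u\ge1$, then
\[
 \mathbb E\,[\max\{X-u,0\}]\le\mathbb E\binom{X}{u+1}\le\frac{(\theta u)^{u+1}}{(u+1)!}\le(3\theta)^{u+1}\le\frac1M .
\]
Let $\Phi$ be the number of selected indices minus the sum of the excesses $\max\{X-u,0\}$ over all constraints. Then $\mathbb E[\Phi]\ge\theta\zeta/2-1$. Dropping indices from violated constraints leaves a feasible solution of value at least $\Phi$.

The distribution of each $X$, given some of the choices, can be computed by dynamic programming. So the method of conditional expectations finds a selection with $\Phi\ge\theta\zeta/2-1$ in polynomial time. Any single index is also feasible, because $z_j>0$ and the right-hand sides are integers. The better of these two solutions has value at least $\theta\zeta/4=\Omega(\zeta/\sqrt{|E|})$. \qed
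\end{proof}

The proof also shows that arbitrary preemption gains at most a factor $O(\sqrt{|E|})$ over integral preemption. This is tight. If $H$ is complete, the chain above has optimum one under integral preemption. With arbitrary preemption, each base can be left available during the first halves of its two slots, which gives value at least $n/2=\Omega(\sqrt{|E|})$.

\section{Conclusion}

Assuming $\P\ne\NP$, the optimal exponent of $|E|$ in the approximation ratio of \MAXC is $1$ without preemption and $1/2$ with integral preemption. Both exponents are already attained on triangle chains. A series-parallel structure alone therefore does not lead to substantially better guarantees.

We have not closed the factor $\log\log|V|$ between Theorems~\ref{thm:lower}(b) and~\ref{thm:sublinear}. A constant-factor version of Lemma~\ref{lem:small} with running time $2^{O(\nu)}$ would close it. We also leave open whether the lower bound of Theorem~\ref{thm:lower}(b) holds on series-parallel graphs.

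\end{document}
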